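\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\oooo}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}

\begin{document}

\title[A Torelli theorem for suspensions]
{A Torelli theorem for Brieskorn--Pham singularities
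with arbitrary exponents and for suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertling's Torelli conjecture predicts that an isomorphism between
the Milnor lattices of two $\mu$-homotopic singularities comes up to
sign from a coordinate change if it respects the Seifert forms and the
Brieskorn lattices. We prove this for semiquasihomogeneous singularities
with principal parts $p+z_1^{a_1}+\dots+z_k^{a_k}$, for all $k$ and all
exponents. Here $p$ can be zero, any quasihomogeneous curve singularity,
or any quasihomogeneous singularity for whose weights the conjecture
holds. The key observation is that the Hodge metric on the Milnor
lattice of $z^a$ is the Laplacian of a complete graph with positive
weights. A minimum cut argument then recovers the summands $z_i^{a_i}$
from the short vectors of the Milnor lattice.
\end{abstract}

\maketitle

\tableofcontents

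\section{Introduction and main result}\label{c1}

\noindent
By a {\it singularity} we mean a holomorphic germ $f:(\C^n,0)\to(\C,0)$
with an isolated critical point. It has a Milnor lattice $Ml(f)$ with
Seifert form $L$ and monodromy $h$. It also has a Brieskorn lattice
$H_0''(f)$, which consists of the period integrals of the holomorphic
$n$-forms. A coordinate change $\varphi$ with $f=g\circ\varphi$ induces
an isomorphism $\varphi_*:Ml(f)\to Ml(g)$.

Call an isomorphism $Ml(f)\to Ml(g)$ a {\it BL-isomorphism} if it respects
the Seifert forms and the Brieskorn lattices. Call it {\it geometric}
if it equals $\pm\varphi_*$ for such a $\varphi$. In these terms, the
Torelli conjecture for marked singularities reads as follows.

\begin{conjecture}\label{t1.1}
\cite[Conjecture 5.3]{He11}
If $f$ and $g$ are in one $\mu$-homotopy class, then any BL-isomorphism
$Ml(f)\to Ml(g)$ is geometric.
\end{conjecture}

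It contains Hertling's older conjecture that $(Ml(f),L,H_0''(f))$
determines $f$ up to right equivalence. It has been proved for modality
at most 2 \cite{He11}\cite{GH17}\cite{GH18}. There are also Torelli
theorems for cubics in four variables and for Brieskorn--Pham
singularities with pairwise coprime exponents \cite{He98}, and a
generic one for semiquasihomogeneous singularities \cite{He02}.

The difficult step is to control the automorphisms of $(Ml(f),L)$.
The paper \cite{He18} was written for this purpose. It decides when a
lattice which is cyclic over $\Z[h]$, with $h$ of finite order, has no
isometries commuting with $h$ other than $\pm h^k$. This needs
eigenvalues of multiplicity 1, so for $\sum z_i^{a_i}$ it needs
essentially coprime exponents. In general the multiplicities are large,
and the automorphism group of $(Ml(f),L)$ is usually infinite.
We give a method which needs no restriction on the exponents.

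\begin{definition}\label{t1.2}
(a) Let $p(x_1,...,x_m)$ be a quasihomogeneous singularity of degree 1
with weights $w_1,...,w_m\in(0,\frac12)$. The case $m=0$, $p=0$ is
allowed. A {\it suspension} of $p$ is a polynomial
$$p(x_1,...,x_m)+z_1^{a_1}+\dots+z_k^{a_k}
\quad\textup{with }k\geq 0\textup{ and }a_i\geq 2.$$

(b) $(w_1,...,w_m)$ is a {\it Torelli weight system} if any
BL-isomorphism between two quasihomogeneous singularities with these
weights is geometric. The empty system counts as a Torelli weight system.

\medskip
(c) A germ $f$ is {\it semiquasihomogeneous} with {\it principal part}
$f_0$ if $f_0$ is a quasihomogeneous singularity of degree 1 and all
monomials in $f-f_0$ have weight $>1$.
\end{definition}

The main result is the next theorem. Its hypothesis is verified in
the theorem after it.

\begin{theorem}\label{t1.3}
Let $f$ and $g$ be semiquasihomogeneous singularities in $n\geq 2$
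variables. Suppose that their principal parts are suspensions of
singularities with Torelli weight systems. Then any BL-isomorphism
$Ml(f)\to Ml(g)$ is geometric.
\end{theorem}

\begin{theorem}\label{t1.4}
The following weight systems with weights $<\frac12$ are Torelli weight
systems.
\begin{list}{}{}
\item[(a)] Those of the singularities in at most two variables.
\item[(b)] Those of the singularities of modality at most 2.
\item[(c)] Those of the invertible polynomials whose monodromy has
no multiple eigenvalue.
\end{list}
\end{theorem}

Part (a) is proved in section \ref{c6}. The parts (b) and (c) follow
quickly from published results, in the case of (c) from the main theorem
of \cite{He18}.

\begin{corollary}\label{t1.5}
(a) Conjecture \ref{t1.1} holds for any two semiquasihomogeneous
singularities with Brieskorn--Pham principal parts, whatever the
exponents are. If all $a_i\geq 3$, the group of BL-automorphisms of
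$\sum_{i=1}^nz_i^{a_i}$ is
$$\{\pm\id\}\times\bigl((\Z_{a_1}\times\dots\times\Z_{a_n})
\rtimes P\bigr),$$
where $P$ is the group of permutations of variables with equal exponents.

\medskip
(b) Let $(w_1,...,w_m)$ be a Torelli weight system with common denominator
$d$. Let $a_1,...,a_k\geq 2$ be pairwise coprime and coprime to $d$.
Then conjecture \ref{t1.1} holds for any two semiquasihomogeneous
singularities with weights $(w_1,...,w_m,\frac1{a_1},...,\frac1{a_k})$.
\end{corollary}

\begin{remarks}\label{t1.6}
(i) Theorem \ref{t1.3} does not settle conjecture \ref{t1.1} in general.
Both principal parts have to be suspensions of the stated kind.
In corollary \ref{t1.5} (b) this is automatic, and by \cite{Va82} the
singularities there fill the whole $\mu$-constant stratum in the
universal unfolding of each principal part. For other weights the
theorem covers only a part of the stratum. We also do not discuss whether
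the $\mu$-homotopy class can contain germs which are not
semiquasihomogeneous.

(ii) Stability of the conjecture under the addition of squares is
\cite[Corollary 8.14]{GH18}. Squares do not change the Milnor lattice.
The point here are the exponents $a_i\geq 3$.

(iii) Sections \ref{c3} and \ref{c4} are in the spirit of Kitaoka's work
on minimal vectors and cancellation in tensor products of positive
definite lattices \cite[Ch. 7]{Ki93}. The link between shortest vectors
and minimum cuts in a lattice given by a graph Laplacian is known
\cite{MG12}. The passage from principal parts to semiquasihomogeneous
germs in section \ref{c7} follows the method of \cite{He98}.

(iv) The integral Hodge structure of a Fermat hypersurface is described
in \cite{Lo10}. For certain Klein hypersurfaces, the automorphisms of the
polarized Hodge structure are determined in \cite{GLMV}.
\end{remarks}

\begin{examples}\label{t1.7}
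(i) The monodromy of $z_1^d+\dots+z_n^d$ with $d\geq 3$ has eigenvalues of
multiplicity about $(d-1)^n/d$. The group of BL-automorphisms has order
$2\cdot d^n\cdot n!$.

(ii) Corollary \ref{t1.5} (b) applies to the weights
$(\frac1d,\frac1d,\frac1{a_1},...,\frac1{a_k})$. For $d\geq 4$ the
principal parts have $d-3$ moduli, along which the Hodge structure varies.
In three variables it applies to $(\frac1a,\frac1b,\frac1c)$ as soon as
one of $a,b,c$ is coprime to the other two.
\end{examples}

Section \ref{c2} encodes the Seifert form and the Hodge decomposition in
one bilinear form. Section \ref{c3} finds the short vectors of a tensor
product with $Ml(z^a)$, and section \ref{c4} deduces that such tensor
factors are unique. Section \ref{c5} proves theorem \ref{t1.3} for
quasihomogeneous $f$ and $g$. Section \ref{c6} proves theorem \ref{t1.4}.
Section \ref{c7} completes the proofs of theorem \ref{t1.3} and corollary
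\ref{t1.5}.

\begin{notations}\label{t1.8}
We write $e(\alpha):=e^{2\pi i\alpha}$ and $\Z_a:=\Z/a\Z$.
The Jacobian ideal of $f$ is $J(f)$, and
$\Omega_f:=\Omega^n/df\wedge\Omega^{n-1}$.
The form $dx_i$ has the same weight as $x_i$, and
$dx:=dx_1\wedge\dots\wedge dx_n$. A {\it graded map} is a polynomial
isomorphism which respects the weights. A {\it symmetry} of $f$ is a
graded map $\varphi$ with $f\circ\varphi=f$.

$\OO$ is the integral domain of germs of holomorphic functions of a
variable $t$ at $t=1$. It contains the principal branches of all powers
$t^\beta$.
\end{notations}

\section{The spectral form of a quasihomogeneous singularity}\label{c2}

\begin{definition}\label{t2.1}
A {\it spectral lattice} is a free $\Z$-module $M\neq 0$ of finite rank
with a $\Z$-bilinear form $B:M\times M\to\OO$ such that
$B(w,v)(t)=B(v,w)(t^{-1})$ and such that $Q:=B|_{t=1}$ is real and
positive definite on $M_\R$.

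We write $|v|^2:=Q(v,v)$. An endomorphism $T$ of $M\otimes\OO$ is defined
by $B(v,w)=Q(Tv,w)$. Isomorphisms of spectral lattices have to respect
$B$. In a tensor product, $B$, $Q$ and $T$ are the tensor products of
those of the factors.
\end{definition}

Let $f$ be a quasihomogeneous singularity in $n\geq 1$ variables with
weights $w_i\leq\frac12$. Then $Ml(f)$ is the reduced homology in degree
$n-1$ of $X:=f^{-1}(1)$, and $h$ is induced by $x\mapsto(e(w_i)x_i)_i$.
We multiply the Seifert form of \cite{AGV88} by a sign, depending only
on $n$, so that a vanishing cycle of a Morse function has
$L(\delta,\delta)=1$. The intersection form is
\begin{equation}\label{2.1}
I(v,w)=\pm L(v-hv,w),
\end{equation}
with a sign depending only on $n$.

A quasihomogeneous $n$-form $\omega$ of weight $\alpha$ gives the class
$A(\omega):=[\omega/df|_X]\in Ml(f)_\C^*$. Its period over the fiber
$f^{-1}(\tau)$ is $\tau^{\alpha-1}A(\omega)$. Put
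$$F^\alpha:=\{A(\omega)\,|\,\omega\textup{ has weight }\alpha\},\qquad
H^\alpha:=F^\alpha\cap\oooo{F^{n-\alpha}}.$$
The following facts are classical. See \cite{Br70}, \cite{Se70},
\cite{St77} and \cite{AGV88}.

\begin{theorem}\label{t2.2}
(a) $F^{\alpha-1}\subset F^\alpha$, and $A$ identifies the part of weight
$\alpha$ of $\Omega_f$ with $F^\alpha/F^{\alpha-1}$. If $n\geq 2$, then
$A(\omega)=0$ if and only if $\omega\in df\wedge d\Omega^{n-2}$.

(b) $Ml(f)_\C^*=\bigoplus_\alpha H^\alpha$ and
$F^\alpha=\bigoplus_{k\geq 0}H^{\alpha-k}$. The dual decomposition
$Ml(f)_\C=\bigoplus_\alpha H_\alpha$ satisfies
$\oooo{H_\alpha}=H_{n-\alpha}$ and $h=e(\alpha)$ on $H_\alpha$.

(c) (Hodge--Riemann relations) The spaces $H_\alpha$ with
$\alpha\notin\Z$ are pairwise orthogonal for $I(v,\oooo w)$. There is a
constant $c_n\neq 0$, independent of $f$, with
$(-1)^{\lfloor\alpha\rfloor}c_nI(v,\oooo v)>0$ for $\alpha\notin\Z$ and
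$v\in H_\alpha-\{0\}$.

(d) (Thom--Sebastiani) For $f$ and $g$ in different variables, the join of
cycles is an isomorphism $Ml(f)\otimes Ml(g)\to Ml(f+g)$. It respects the
Seifert forms and is natural for graded maps. Exchanging $f$ and $g$
corresponds up to sign to exchanging the factors.
\end{theorem}

If $\omega$ and $\eta$ have weights $\alpha$ and $\beta$, integration over
a join gives
$$A(\omega\wedge\eta)=\pm\frac{\Gamma(\alpha)\Gamma(\beta)}
{\Gamma(\alpha+\beta)}A(\omega)\otimes A(\eta).$$
So $F^\alpha\otimes F^\beta\subset F^{\alpha+\beta}$ and
$H^\alpha\otimes H^\beta\subset H^{\alpha+\beta}$. Counting dimensions,
\begin{equation}\label{2.2}
H_\gamma(f+g)=\bigoplus_{\alpha+\beta=\gamma}H_\alpha(f)\otimes H_\beta(g).
\end{equation}

\begin{example}\label{t2.3}
Let $f=z^a$ and $\zeta=e(\frac1a)$. The lattice $\Lambda_a:=Ml(z^a)$ is
generated by the cycles $\delta_k=[\zeta^{k+1}]-[\zeta^k]$, $k\in\Z_a$,
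with the single relation $\sum_k\delta_k=0$. We call its monodromy $s$,
so $s\delta_k=\delta_{k+1}$. For $j=1,...,a-1$ the space $H_{j/a}$ is
spanned by $v_j=\sum_k\zeta^{-jk}\delta_k$, and
$\delta_k=\frac1a\sum_j\zeta^{jk}v_j$. Here \eqref{2.1} holds with the
sign $+$, and $I(v_j,\oooo{v_j})=a|1-\zeta^j|^2$. Thus
$L(v_j,\oooo{v_j})=a(1-\zeta^{-j})$, that is,
\begin{equation}\label{2.3}
e^{\pi i(j/a-1/2)}L(v_j,\oooo{v_j})=2a\sin(\pi j/a)>0.
\end{equation}
\end{example}

The first statement of the next lemma is the polarization in terms of the
Seifert form. Compare \cite{BH19}.

\begin{lemma}\label{t2.4}
(a) The spaces $H_\alpha$ are pairwise orthogonal for $L(v,\oooo w)$, and
$e^{\pi i(\alpha-n/2)}L(v,\oooo w)$ is a positive definite hermitian form
on $H_\alpha$.

(b) Let $v_\alpha$ denote the component of $v$ in $H_\alpha$. The form
\begin{equation}\label{2.4}
B(v,w):=\sum_\alpha e^{\pi i(\alpha-n/2)}L(v_\alpha,\oooo{w_\alpha})
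\cdot t^{\alpha-n/2}
\end{equation}
makes $Ml(f)$ a spectral lattice, with $T=t^{\alpha-n/2}$ on $H_\alpha$.
As spectral lattices, $Ml(f+g)=Ml(f)\otimes Ml(g)$.

(c) For quasihomogeneous $f$ and $g$ in $n$ variables, the BL-isomorphisms
$Ml(f)\to Ml(g)$ are the isomorphisms of spectral lattices.
\end{lemma}

{\bf Proof:}
(a) Different eigenspaces of $h$ are orthogonal. For $\alpha\notin\Z$ use
theorem \ref{t2.2} (c), \eqref{2.1} and
$1-e(\alpha)=-2i\sin(\pi\alpha)e^{\pi i\alpha}$. They give the
orthogonality. They also show that the argument of
$e^{\pi i(\alpha-n/2)}L(v,\oooo v)\neq 0$ depends only on $n$, as
$\sin(\pi\alpha)$ has the sign $(-1)^{\lfloor\alpha\rfloor}$. The example
$z_1^3+z_2^2+\dots+z_n^2$ and \eqref{2.3} show that this argument is 0.
For $\alpha\in\Z$ apply what we just proved to $f+z^2$ and use \eqref{2.2}.

(b) For real $v$ and $w$, complex conjugation turns the coefficient of
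$t^{\alpha-n/2}$ into that of $t^{n/2-\alpha}$. With (a) this gives the
properties in definition \ref{t2.1}. The last statement follows from
\eqref{2.2}.

(c) $H_0''(f)$ consists of the convergent sums of sections
$\tau^{\alpha-1}A$ with $A\in F^\alpha$. So it is equivalent to the
spaces $F^\alpha$, and thus to the spaces $H_\alpha$. These and $L$
determine $B$. Conversely, $B$ determines $T$, hence the $H_\alpha$,
and then $L$. \hfill$\Box$

\bigskip
The spectral lattice $\Lambda_2$ is $\Z$ with $B(1,1)=1$. We assign the
same lattice to the function $p=0$ in no variables.

\begin{lemma}\label{t2.5}
Let $f$ and $g$ be quasihomogeneous with all weights $<\frac12$.

(a) If $\varphi$ is a symmetry of $f$ with $\varphi^*x_i=\chi_ix_i$, then
\begin{equation}\label{2.5}
\tr(\varphi_*T)=\prod_{i=1}^n
\frac{\chi_it^{w_i}-t}{t^{1/2}(1-\chi_it^{w_i})}.
\end{equation}

(b) The spectral lattice $Ml(f)$ determines the weights up to order.

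(c) A symmetry $\varphi$ of $f$ with $\varphi_*=\pm\id$ is the identity.

(d) If $f=g\circ\varphi$ for a coordinate change $\varphi$, then there is
a graded map $\varphi_0$ with $f=g\circ\varphi_0$ and
$\varphi_{0*}=\varphi_*$.
\end{lemma}

{\bf Proof:}
(a) By theorem \ref{t2.2} (a), the left side is $t^{-n/2}$ times the graded
trace of $\varphi^*$ on $\Omega_f$. The partial derivatives form a regular
sequence, with weights $1-w_i$ and characters $\chi_i^{-1}$. This gives
the right side.

(b) Up to a power of $t$, $\tr T$ is $\prod_i(1-t^{1-w_i})/(1-t^{w_i})$.
The first nonconstant term of its expansion at $t=0$ shows the smallest
weight and its multiplicity. Divide by these factors and repeat.

(c) $\varphi^*$ is a scalar on $\Omega_f$, so it is the identity on
$\C[x]/J(f)$. The ideal $J(f)$ is generated in weights $>\frac12$.
Thus $\varphi^*x_i=x_i$.

(d) By (b) we can assume that the weights agree. Let $E$ be the Euler
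field and $E'$ its pull back by $\varphi$. Then $(E'-E)f=0$. So $E'-E$ is
a combination of the fields
$(\partial_if)\partial_j-(\partial_jf)\partial_i$, which have positive
weights. Now $E'(\varphi^*x_i)=w_i\varphi^*x_i$ implies that the lowest
part of $\varphi^*x_i$ has weight $w_i$. The same holds for
$\varphi^{-1}$. Conjugate $\varphi$ with the scaling
$x\mapsto(u^{w_i}x_i)_i$ and let $u$ run from 1 to 0. This is a path of
right equivalences from $\varphi$ to a graded map. \hfill$\Box$

\section{Short vectors in a tensor product with $\Lambda_a$}\label{c3}

\noindent
From now on $a\geq 3$, unless stated otherwise. By example \ref{t2.3},
$B(\delta_k,\delta_l)=b_a(k-l)$, where
\begin{equation}\label{3.1}
b_a(r)=\frac2a\sum_{j=1}^{a-1}\sin(\pi j/a)\,\zeta^{jr}\,t^{j/a-1/2}.
\end{equation}
Let $q_a(r)$ be the value of $b_a(r)$ at $t=1$, and put
$\theta:=\pi/(2a)$. For odd $k$ one has
$\sum_{j=1}^{a-1}\sin(\pi jk/a)=\cot(k\theta)$. Hence
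\begin{equation}\label{3.2}
q_a(r)=\frac1a\bigl(\cot((2r+1)\theta)-\cot((2r-1)\theta)\bigr).
\end{equation}
The cotangent decreases on $(0,\pi)$. Therefore
\begin{equation}\label{3.3}
c(r):=-q_a(r)>0\quad\textup{for }r\in\Z_a-\{0\},\qquad
q_a(0)=\frac2a\cot\theta=\sum_{r\neq 0}c(r).
\end{equation}
So $Q$ is the Laplacian of the complete graph on $\Z_a$ with edge weights
$c(k-l)$. For any spectral lattice $M$ and any $m_k\in M$,
\begin{equation}\label{3.4}
\Bigl|\sum_km_k\otimes\delta_k\Bigr|^2
=\sum_{\{k,l\}}c(k-l)\,|m_k-m_l|^2,
\end{equation}
where the sum runs over the edges. Note also that
$\sum_km_k\otimes\delta_k=0$ if and only if all $m_k$ are equal.

\begin{lemma}\label{t3.1}
For a nonempty proper subset $K\subset\Z_a$ put
$\cut(K):=\sum_{k\in K,\,l\notin K}c(k-l)$. Then $\cut(K)\geq q_a(0)$.
Equality holds if and only if $K$ or its complement has one element.
\end{lemma}

{\bf Proof:}
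We have $\cut(K)=\sum_{r\neq 0}c(r)N_r$ with
$N_r:=|\{k\in K\,|\,k+r\notin K\}|$. If $K$ or its complement has one
element, then all $N_r=1$. If $K$ is any other cyclic interval, then
all $N_r\geq 1$ and $N_2=2$. If $K$ is not a cyclic interval, then
$N_1,N_{-1}\geq 2$. Since $\cot3\theta\leq\frac13\cot\theta$, in this case
$$\cut(K)\geq 4c(1)=\tfrac4a(\cot\theta-\cot3\theta)
>\tfrac2a\cot\theta=q_a(0).$$
\hfill$\Box$

\begin{lemma}\label{t3.2}
Let $M_0\subset M$ be a subgroup and $\rho>0$. Suppose $|m|^2\geq\rho$ for
all $m\in M-M_0$. Then any $v\in M\otimes\Lambda_a$ outside of
$M_0\otimes\Lambda_a$ satisfies $|v|^2\geq q_a(0)\rho$. Equality holds if
and only if $v=m\otimes\delta_k$ with $m\in M-M_0$ and $|m|^2=\rho$.
\end{lemma}

{\bf Proof:}
Write $v=\sum_km_k\otimes\delta_k$. The set
$K:=\{k\,|\,m_k-m_0\in M_0\}$ is nonempty and proper. The edges between
$K$ and its complement contribute at least $\cut(K)\rho$ to \eqref{3.4}.
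Lemma \ref{t3.1} gives the inequality. In the case of equality, one side
is a single point $k$, and the edges within the other side contribute 0.
So the $m_l$ with $l\neq k$ are equal, and
$v=(m_k-m_l)\otimes\delta_k$. The rest is clear. \hfill$\Box$

\begin{definition}\label{t3.3}
For $\rho>0$ let $M_{<\rho}$ be the subgroup generated by all $m\in M$
with $|m|^2<\rho$. Put
$$S(M):=\{m\in M-\{0\}\,|\,m\notin M_{<|m|^2}\}.$$
Join $m,m'\in S(M)$ by an edge if $B(m,m')\neq 0$. The spectral lattice
$M$ is {\it connected} if this graph is connected.
\end{definition}

By induction on the length, $S(M)$ generates $M$. So if $M$ is not
connected, it is a $B$-orthogonal direct sum of two nonzero sublattices.

\begin{theorem}\label{t3.4}
$$S(M\otimes\Lambda_a)=\{m\otimes\delta_k\,|\,m\in S(M),\ k\in\Z_a\}.$$
Each element determines its $m$ and $k$. If $M$ is connected, so is
$M\otimes\Lambda_a$.
\end{theorem}

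{\bf Proof:}
Apply lemma \ref{t3.2} with $M_0=M_{<\rho}$. It shows
$(M\otimes\Lambda_a)_{<q_a(0)\rho}\subset M_{<\rho}\otimes\Lambda_a$.
The opposite inclusion holds because
$|m\otimes\delta_k|^2=q_a(0)|m|^2$. So a vector $v$ with
$|v|^2=q_a(0)\rho$ is in $S(M\otimes\Lambda_a)$ if and only if it is not in
$M_{<\rho}\otimes\Lambda_a$. The equality case of the lemma gives the
formula. As $a\geq 3$, no two $\delta_k$ are proportional, so $m$ and $k$
are unique. The last statement holds because all $b_a(r)$ are nonzero.
\hfill$\Box$

\section{Uniqueness of the factors $\Lambda_a$}\label{c4}

\begin{definition}\label{t4.1}
A {\it splitting} of a spectral lattice $H$ is an isomorphism
$H\cong M\otimes\Lambda_a$ with a spectral lattice $M$ and $a\geq 3$.
Its {\it rotation} is the automorphism $\id\otimes s$ of $H$, which we
also call $s$. The sublattices $M\otimes\delta_k$ are its {\it layers}.
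$H$ is {\it reduced} if it has no splitting.
\end{definition}

\begin{lemma}\label{t4.2}
Let $M$ be connected. An isomorphism
$\Psi:M\otimes\Lambda_a\to M'\otimes\Lambda_a$ which commutes with the
rotations equals $\psi\otimes s^k$ for an isomorphism $\psi:M\to M'$ and
some $k$.
\end{lemma}

{\bf Proof:}
By theorem \ref{t3.4}, $\Psi(m\otimes\delta_0)=\psi(m)\otimes\delta_{k(m)}$
for $m\in S(M)$. For $m,m'\in S(M)$ and $l:=k(m)-k(m')$ we get
$$B(m,m')\,b_a(r)=B(\psi(m),\psi(m'))\,b_a(r+l)
\quad\textup{for all }r.$$
Suppose $B(m,m')\neq 0$. Take the Fourier transform in $r$ and use
\eqref{3.1}. This shows that $\zeta^{jl}$ is independent of
$j\in\{1,...,a-1\}$, so $l=0$. Hence $k(m)$ is a constant $k$. Then
$s^{-k}\Psi$ maps $M\otimes\delta_0$ to $M'\otimes\delta_0$ and commutes
with $s$. So it equals $\psi\otimes\id$, and $\psi$ is an isomorphism of
spectral lattices. \hfill$\Box$

\begin{proposition}\label{t4.3}
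Let $H$ be connected, with two splittings
$H=M\otimes\Lambda_a=M'\otimes\Lambda_{a'}$ and rotations $s$ and $s'$.
Then either $s'=s$, or $s'=\sigma\otimes\id$ on $M\otimes\Lambda_a$,
where $\sigma$ is the rotation of a splitting of $M$.
\end{proposition}

{\bf Proof:}
Denote the generators of $\Lambda_{a'}$ by $\delta'_k$. By theorem
\ref{t3.4}, each $v\in S(H)$ lies in exactly one layer of each splitting.
Let $V(v)$ and $V'(v)$ be its orbits under $s$ and $s'$. The only linear
relation in either orbit is that its sum vanishes.

\medskip
{\bf 1st step.} Each $v\in S(H)$ is of one of the following two types.
\begin{list}{}{}
\item[(I)] $V(v)=V'(v)$.
\item[(II)] $V(v)$ lies in a layer of the second splitting, and $V'(v)$
lies in a layer of the first.
\end{list}
This claim is symmetric, so we may assume $a\leq a'$ for its proof. Write
$s^iv=m'_i\otimes\delta'_{k(i)}$ for $i\in\Z_a$. Because
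$\sum_is^iv=0$, the sum $m':=\sum_{i:\,k(i)=k}m'_i$ does not depend on
$k\in\Z_{a'}$. If $m'\neq 0$, then $i\mapsto k(i)$ is onto, hence
bijective. Then all $m'_i$ equal $m'$, and $v$ is of type (I).

If $m'=0$, each nonempty fiber of $i\mapsto k(i)$ gives a relation in
$V(v)$. So $k(i)$ is constant, which is the first half of (II).
Write $v=m\otimes\delta_j$, and for a given $k$ write
$s'^kv=\tilde m\otimes\delta_{j+l}$. Since $v$ and $s^iv$ lie in one layer
of the second splitting,
$Q(s'^kv,s^iv)=Q(v,s^iv)\,q_{a'}(k)/q_{a'}(0)$. In the first splitting
this reads
$$Q(\tilde m,m)\,q_a(l-i)=\frac{q_{a'}(k)}{q_{a'}(0)}\,|m|^2\,q_a(i)
\quad\textup{for all }i\in\Z_a.$$
By \eqref{3.3} the right side never vanishes. It has one sign at $i=0$ and
the other sign at the remaining $a-1\geq 2$ places. On the left side the
exceptional place is $i=l$. So $l=0$, which is the second half of (II).

\medskip
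{\bf 2nd step.} All elements of $S(H)$ have the same type.

Let $v$ be of type (I) and $w$ of type (II). Consider the matrix
$(B(s^iv,s^jw))_{i,j\in\Z_a}$ over the quotient field of $\OO$.
In the second splitting, $s^iv=m'\otimes\delta'_{k(i)}$ and
$s^jw=m''_j\otimes\delta'_l$. So the entries are
$B(m',m''_j)\,b_{a'}(k(i)-l)$, and the rank is at most 1. In the first
splitting, the matrix is a scalar multiple of a Gram matrix
$(b_a(i-j+r))_{i,j}$ of the $\delta_k$, which has rank $a-1\geq 2$.
So the scalar is 0, and $B(v,w)=0$. As $H$ is connected, only one type
occurs.

\medskip
{\bf 3rd step.} If the type is (I), then $s'=s$.

Here $a=a'$. For $v\in S(H)$ write $s'v=s^rv$. Compute
$B(s'v,v)/B(v,v)$ in both splittings. This gives $b_a(r)=b_a(1)$, so $r=1$
by \eqref{3.1}. Thus $s'=s$ on the generating set $S(H)$.

\medskip
{\bf 4th step.} If the type is (II), the second alternative holds.

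As $S(M)$ generates $M$, the map $s'$ preserves each layer
$M\otimes\delta_j$. Write
$s'(m\otimes\delta_j)=\sigma_j(m)\otimes\delta_j$. Summing over $j$ shows
that all $\sigma_j$ are equal. So $s'=\sigma\otimes\id$, and
$\sum_{k\in\Z_{a'}}\sigma^k=0$. Put
$$N:=\{m\in M\,|\,m\otimes\delta_0\in M'\otimes\delta'_0\},\qquad
B_N:=b_{a'}(0)^{-1}B|_{N\times N}.$$
Here $b_{a'}(0)$ is a unit in $\OO$ and is invariant under
$t\mapsto t^{-1}$. Define $N\otimes\Lambda_{a'}\to M$ by
$m\otimes\delta'_k\mapsto\sigma^km$. For $m,\tilde m\in N$ the second
splitting gives
$$B(\sigma^km,\sigma^l\tilde m)=B_N(m,\tilde m)\,b_{a'}(k-l).$$
So the map respects the forms and is injective. For $m\in S(M)$ the vector
$m\otimes\delta_0$ lies in some layer $M'\otimes\delta'_k$, and then
$\sigma^{-k}m\in N$. So the map is onto. It is a splitting of $M$ with
rotation $\sigma$. \hfill$\Box$

\begin{theorem}\label{t4.4}
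Let $M$ and $M'$ be connected and reduced, and let all $a_i,a'_j\geq 3$.
Let
$$\Psi:M\otimes\Lambda_{a_1}\otimes\dots\otimes\Lambda_{a_k}\to
M'\otimes\Lambda_{a'_1}\otimes\dots\otimes\Lambda_{a'_l}$$
be an isomorphism. Then $k=l$. After a permutation of the factors on the
right, $a_i=a'_i$ and
$\Psi=\psi\otimes s^{r_1}\otimes\dots\otimes s^{r_k}$ with an isomorphism
$\psi:M\to M'$ and integers $r_i$.
\end{theorem}

{\bf Proof:}
Let $s_1,...,s_k$ be the rotations of the factors on the left. They are
distinct, and $s_i$ has order $a_i$. We claim that the rotation of any
splitting of the left side is one of them. For $k=0$ there is no
splitting. For $k\geq 1$ apply proposition \ref{t4.3} with the factor
$\Lambda_{a_k}$ and use induction on $k$. The same claim holds on the
right. So $\Psi$ conjugates the rotations on the left bijectively to those
on the right. Permute the factors accordingly and apply lemma \ref{t4.2}
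$k$ times. \hfill$\Box$

\section{The proof of the main result in the quasihomogeneous case}
\label{c5}

\noindent
Three lemmata connect theorem \ref{t4.4} with the geometry. In all of them,
the lemmata \ref{t2.4} (c) and \ref{t2.5} (d) let us realize isomorphisms
of spectral lattices, up to sign, by graded maps.

\begin{lemma}\label{t5.1}
If $(w_1,...,w_m,\frac1a)$ is a Torelli weight system, so is
$(w_1,...,w_m)$.
\end{lemma}

{\bf Proof:}
Let $p$ and $p'$ have the weights $w_i$, and let $\psi:Ml(p)\to Ml(p')$ be
an isomorphism. Then $\psi\otimes\id=\pm\Phi_*$ for a graded map $\Phi$
with $p+z^a=(p'+z^a)\circ\Phi$. By lemma \ref{t2.5} (c), $\Phi$ commutes
with $(x,z)\mapsto(x,\zeta z)$. So $\Phi^*x_i$ is a polynomial in $x$ and
$z^a$. Having weight $<1$, it does not involve $z$. Likewise $\Phi^*z$ is
divisible by $z$, so it is a constant multiple of $z$. Thus
$\Phi=(\varphi(x),\zeta^kz)$ and
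$\psi\otimes\id=\pm\varphi_*\otimes s^k$. It follows that
$\psi=\pm\varphi_*$. \hfill$\Box$

\begin{lemma}\label{t5.2}
If $p$ has a Torelli weight system, then $Ml(p)$ is connected.
\end{lemma}

{\bf Proof:}
Otherwise $Ml(p)$ has an automorphism $\id\oplus(-\id)$ with both summands
nonzero. It equals $\pm\varphi_*$ for a symmetry $\varphi\neq\id$.
By lemma \ref{t2.5} (c), $\varphi^2=\id$. After a graded change of
coordinates $\varphi$ is diagonal. Let $V\subsetneq\C^m$ be its fixed space.

With coefficients in $\Z_2$, the pair $(\C^m,X)$ has homology only in
degree $m$. This homology is $Ml(p)\otimes\Z_2$, and $\varphi$ acts
trivially on it. So equality holds in the Smith inequality
\cite[Ch. VII, Theorem 1.6]{Bre72}, that is,
$\dim H_*(V,V\cap X;\Z_2)=\mu(p)$.
The restriction $p|_V$ has an isolated singularity. So the left side is
the product of the numbers $\frac1{w_i}-1$ over the coordinates of $V$.
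The right side is the product over all coordinates. As all factors are
$>1$, this is a contradiction. \hfill$\Box$

\begin{lemma}\label{t5.3}
Let $p$ have a Torelli weight system, and let
$Ml(p)\cong N\otimes\Lambda_a$ be a splitting. Then a graded map transforms
$p$ into $x_1^a+p_0(x_2,...,x_m)$.
\end{lemma}

{\bf Proof:}
The rotation equals $\pm\varphi_*$ for a symmetry $\varphi$. By lemma
\ref{t2.5} (c), $\varphi^a=\id$. So we can assume
$\varphi^*x_i=\chi_ix_i$ with $\chi_i^a=1$. Compute
$\tr(\varphi_*T)/\tr T$ twice, with \eqref{2.5} and with the splitting.
In the second computation the contribution of $N$ cancels. Put
$$R(\chi,w):=\frac{(1-\chi^{-1}t^{1-w})(1-t^w)}{(1-t^{1-w})(1-\chi t^w)}.$$
We obtain $\prod_iR(\chi_i,w_i)=R(\zeta,\frac1a)$ up to a constant factor.
This is an identity of rational functions in a root of $t$. At $t=0$,
$$R(\chi,w)=1+(\chi-1)t^w+\textup{higher terms}\qquad(w<\tfrac12).$$
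So the constant factor is 1, and some $\chi_i$ is not 1.

Let $\beta$ be the smallest $w_i$ with $\chi_i\neq 1$. The coefficient
$\sum_{w_i=\beta}(\chi_i-1)$ of $t^\beta$ has negative real part, so it is
not 0. Hence $\beta=\frac1a$, and this coefficient equals $\zeta-1$.
Any $a$-th unit root $\chi\neq 1$ satisfies
$\operatorname{Re}\chi\leq\operatorname{Re}\zeta<1$. So the sum has exactly
one nonzero term, say with $w_1=\frac1a$ and $\chi_1=\zeta$. Cancel this
factor. The remaining product is 1, and the same argument shows $\chi_i=1$
for $i\geq 2$. Therefore $p$ is a polynomial in $x_1^a,x_2,...,x_m$.
As $x_1^a$ has weight 1, $p=cx_1^a+p_0(x_2,...,x_m)$. Here $c\neq 0$, since
the singularity is isolated. \hfill$\Box$

\begin{theorem}\label{t5.4}
Let $f$ and $g$ be suspensions, in the same number of variables, of
singularities with Torelli weight systems. Then any BL-isomorphism
$\Psi:Ml(f)\to Ml(g)$ equals $\pm\varphi_*$ for a graded map $\varphi$ with
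$f=g\circ\varphi$.
\end{theorem}

{\bf Proof:}
Squares do not change the spectral lattice. By lemma \ref{t2.5} (b), $f$
and $g$ contain equally many of them, so we can drop them. Split off
further summands $z^a$ by graded maps as long as this is possible.
We arrive at
$$f=p+\sum_iz_i^{a_i},\qquad g=p'+\sum_jz_j^{a'_j},\qquad a_i,a'_j\geq 3,$$
where nothing more splits off from $p$ or $p'$. By lemma \ref{t5.1}, $p$
and $p'$ have Torelli weight systems. By the lemmata \ref{t5.2} and
\ref{t5.3}, $Ml(p)$ and $Ml(p')$ are connected and reduced.

So theorem \ref{t4.4} applies. It writes $\Psi$ as a composition of a
permutation of factors, rotations, and an isomorphism
$\psi:Ml(p)\to Ml(p')$. Up to sign, the permutation is induced by a
permutation of the $z_i$. The rotations are induced by
$z_i\mapsto e(\frac1{a_i})z_i$. Finally, $p$ and $p'$ have the same weights
by lemma \ref{t2.5} (b). So $\psi$ is up to sign induced by a graded map.
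\hfill$\Box$

\section{Torelli weight systems}\label{c6}

\noindent
This section proves theorem \ref{t1.4}. We begin with the two short parts.

\medskip
{\bf Proof of theorem \ref{t1.4} (b) and (c):}
The quasihomogeneous singularities with given weights form a connected set,
so they lie in one $\mu$-homotopy class. Conjecture \ref{t1.1} holds for
modality at most 2 by \cite[Theorem 1.2]{GH18}. This is (b).

In (c), let $p$ be the invertible polynomial. Orlik's conjecture holds for
it \cite[Theorem 1.3]{HM20}, which here says that $Ml(p)$ is cyclic over
$\Z[h]$. The orders of the eigenvalues satisfy condition (I) of
\cite[Theorem 1.2]{He18}, by \cite[Theorem 1.4]{HM21}. So the automorphisms
of $(Ml(p),L)$ are the maps $\pm h^k$, and these are geometric.

For any singularity with these weights, the Jacobian ideal contains all
polynomials of weight 1. Otherwise $e(\sum w_i)$ would be a multiple
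eigenvalue. So its orbit under the graded maps is Zariski open in the space
of polynomials of weight 1, and it is equivalent to $p$. \hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.4} (a):}
In one variable, and for the weights $(\frac13,\frac13)$, all singularities
are equivalent to suspensions of $p=0$, and theorem \ref{t5.4} applies.
So let $f(x,y)$ and $g(x,y)$ have other weights
$(\frac{v_1}d,\frac{v_2}d)$, with coprime integers $v_1\leq v_2<\frac d2$.
Let $\psi:Ml(f)\to Ml(g)$ be a BL-isomorphism.

Let $\oooo X$ and $\oooo Y$ be the smooth completions of $X=f^{-1}(1)$ and
$Y=g^{-1}(1)$. The holomorphic differentials on $\oooo X$ span
$\bigoplus_{\alpha<1}H^\alpha$. The polynomial $f$ contains a monomial $y^k$
with $k\geq 3$ or $xy^k$ with $k\geq 2$. So
$d\geq v_1+2v_2\geq 2v_1+v_2$, with equality throughout only for the weights
$(\frac13,\frac13)$. Hence $dx\wedge dy$ and $x\,dx\wedge dy$ have weights
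$<1$, and the genus is at least 2.

\medskip
{\bf 1st step,} the action on $H_1(\oooo X)$.
The radical of $I$ is $R:=\ker(h-\id)$, and $Ml(f)/R=H_1(\oooo X,\Z)$.
So $\psi$ induces an isomorphism of the polarized Jacobians. By the Torelli
theorem for curves, this is up to sign induced by an isomorphism
$\phi:\oooo X\to\oooo Y$. Automorphisms of these curves act faithfully on
homology, so $\phi$ commutes with $h$. The fixed points of $h$ are the
points at infinity, one for each branch of $f=0$. Thus $\phi(X)=Y$.

Let $\lambda\in\C^*$ act by $(\lambda^{v_1}x,\lambda^{v_2}y)$. The set
$\{f\neq 0\}$ is the quotient of $\C^*\times X$ by the $d$-th unit roots.
So $\phi$ extends to a $\C^*$-equivariant algebraic isomorphism
$\Phi:\{f\neq 0\}\to\{g\neq 0\}$ with $f=g\circ\Phi$. We show that $\Phi$
extends to $\C^2$.

A branch of $f=0$ is an orbit whose stabilizer has an order
$\nu\in\{1,v_1,v_2\}$. A neighborhood of it in $\C^2-\{0\}$ is the quotient
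of $\C^*\times(\textup{disk})$ by the $\nu$-th unit roots. There we can
choose coordinates $(\lambda,u)$ with $f=\lambda^du$. On $X$ we have
$u=\lambda^{-d}$, and $\lambda^{-\nu}$ is a local coordinate at the
corresponding point at infinity. The map $h$ multiplies it by
$e(-\frac\nu d)$. As $\nu<d$, it follows that $\phi$ preserves the
numbers $\nu$.

A function of degree $k$ on $\{f\neq 0\}$ has the form $\lambda^kG(u)$ near
the branch. It is regular along the branch if and only if its restriction
to $X$ has a pole of order at most $k/\nu$ at that point. Therefore
$\Phi^*x$ and $\Phi^*y$ are regular along all branches, so they are
polynomials. The same holds for $\Phi^{-1}$. Thus $\Phi$ is a graded map.
Replacing $\psi$ by $\pm\Phi_*^{-1}\psi$, we can assume that $g=f$ and that
$\psi$ is the identity on $Ml(f)/R$.

\medskip
{\bf 2nd step,} the action on $R$.
Now $\psi$ is the identity on the eigenspaces of $h$ with eigenvalues
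$\neq 1$. The form $L$ is unimodular and $R$ is primitive. So the
projection of $Ml(f)$ to $R_\Q$ along these eigenspaces is the dual lattice
$R^\vee$ of $(R,L)$. Hence
\begin{equation}\label{6.1}
\psi(\eta)-\eta\in R\qquad\textup{for all }\eta\in R^\vee.
\end{equation}
Let $r$ be the number of branches and $c_{ij}\geq 1$ their intersection
numbers. The lattice $R$ is generated by the boundary cycles $l_1,...,l_r$,
with the relation $\sum l_i=0$. On $R$ we have $Q=L$, and this form is given
by linking numbers:
$$\Bigl|\sum_in_il_i\Bigr|^2=\sum_{i<j}c_{ij}(n_i-n_j)^2.$$
Let $\eta_{ij}\in R^\vee$ be the linear form $n_i-n_j$. The formula shows
$|\eta_{ij}|^2\leq\min(\frac1{c_{ij}},\frac2r)$. By \eqref{6.1}, $\psi$
fixes $\eta_{ij}$ if $4|\eta_{ij}|^2$ is smaller than the minimum of $Q$ on
$R-\{0\}$. This yields $\psi=\id$ in the following cases.
\begin{list}{}{}
\item[$r=1$:] Here $R=0$.
\item[$r\geq 4$:] The minimum is at least $r-1>\frac8r$.
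\item[$r=2$, $c_{12}\geq 3$:] The minimum is $c_{12}>4/c_{12}$.
\item[$r=3$, two of the $c_{ij}$ are $\geq 2$:] The minimum is at least 3.
The two corresponding $\eta_{ij}$ span $R_\Q$ and satisfy
$4|\eta_{ij}|^2\leq 2$.
\end{list}

As $f$ has multiplicity at least 3, in the remaining cases it is of type
$D_k$ with $k\geq 5$. So we can assume $f=x^2y+y^{k-1}$. At most two
isometries of $R$ satisfy \eqref{6.1}. For $r=2$ this is clear. For $r=3$
we have $c_{12}=c_{13}=1$ and $c_{23}\geq 2$. The shortest vectors are
$\pm l_1$, so $R$ has at most four isometries. One of them is $-\id$, which
violates \eqref{6.1} because $|R^\vee/R|=2c_{23}+1$.

The symmetry $\varphi(x,y)=(-x,y)$ is the hyperelliptic involution of
$\oooo X$. So $-\varphi_*$ is the identity on $Ml(f)/R$, and
$-\varphi_*\neq\id$ by lemma \ref{t2.5} (c). Thus
$\psi\in\{\id,-\varphi_*\}$. \hfill$\Box$

\section{The proof of the main result in the semiquasihomogeneous case}
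\label{c7}

\noindent
Let $f=f_0+f_+$ be semiquasihomogeneous with principal part $f_0$, and let
$n\geq 2$. The family $f_u:=u^{-1}f(u^{w_1}x_1,...,u^{w_n}x_n)$,
$u\in[0,1]$, is $\mu$-constant. It identifies $(Ml(f),L)$ with
$(Ml(f_0),L)$. For an $n$-form $\omega$, let $s_f(\omega)(\tau)$ be the
class of $\omega/df$ on $f^{-1}(\tau)$, viewed as a multivalued function of
$\tau$ with values in $Ml(f_0)^*_\C$. These functions form $H_0''(f)$.

By scaling, the expansion of $s_f(\omega)$ in powers of $\tau$ is the
expansion of the periods of $f_u$ in powers of $u$. The rule for
differentiating periods gives the well-known formula (see \cite{AGV88})
\begin{equation}\label{7.1}
s_f(\omega)=\sum_{k\geq 0}\frac{(-\partial_\tau)^k}{k!}\,
s_{f_0}(f_+^k\omega).
\end{equation}
Here a quasihomogeneous form $\eta$ of weight $\beta$ has
$s_{f_0}(\eta)=\tau^{\beta-1}A(\eta)$. In particular, if the lowest part
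$\omega'$ of $\omega$ has weight $\beta$, then
$s_f(\omega)=\tau^{\beta-1}A(\omega')+$ higher terms.

\begin{lemma}\label{t7.1}
$F^\beta(f_0)$ is the set of coefficients of $\tau^{\beta-1}$ in those
elements of $H_0''(f)$ which have no terms of lower order.
\end{lemma}

{\bf Proof:}
Any element of $F^\beta(f_0)$ occurs, by \eqref{7.1}. Conversely, let
$s_f(\omega)$ have no terms of order $<\beta-1$. If the lowest part
$\omega'$ of $\omega$ has weight $<\beta$, then $A(\omega')=0$. So
$\omega'=df_0\wedge d\xi$ with $\xi$ quasihomogeneous, by theorem
\ref{t2.2} (a). The form $\omega-df\wedge d\xi$ has the same periods as
$\omega$, and its lowest part has a larger weight. After finitely many steps
$\omega$ has only parts of weight $\geq\beta$. Then the coefficient lies in
$F^\beta(f_0)$. \hfill$\Box$

\begin{lemma}\label{t7.2}
Let $f$ and $g$ have the same principal part $f_0$, and suppose
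$H_0''(f)=H_0''(g)$. Then $f=g\circ\varphi$ for a coordinate change
$\varphi$ which induces the identity on $Ml(f_0)$.
\end{lemma}

{\bf Proof:}
Call $\varphi$ {\it raising} if each $\varphi^*x_i-x_i$ has only terms of
weight $>w_i$. Conjugation with the scaling then gives a path of coordinate
changes $\varphi_u$ with $(g\circ\varphi)_u=g_u\circ\varphi_u$ and
$\varphi_0=\id$. So a raising $\varphi$ induces the identity on $Ml(f_0)$,
and $H_0''(g\circ\varphi)=H_0''(g)$.

Suppose $f\neq g$. Let $P$ be the lowest part of $f-g$, of weight
$1+\varepsilon$ with $\varepsilon>0$. Put
$\beta:=\varepsilon+\sum_iw_i$, so that $P\,dx$ has weight $\beta+1$.
By \eqref{7.1},
$$s_f(dx)-s_g(dx)=-\beta\,\tau^{\beta-1}A(P\,dx)+\textup{higher terms}.$$
The left side is in $H_0''(f)$. Lemma \ref{t7.1} gives
$A(P\,dx)\in F^\beta$, and theorem \ref{t2.2} (a) gives $P\in J(f_0)$.
Write $P=\sum_iP_i\,\partial_if_0$ with $P_i$ of weight $w_i+\varepsilon$.
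The map $\varphi=(x_i+P_i)_i$ is raising, and $f-g\circ\varphi$ has only
terms of weight $>1+\varepsilon$.

Repeating this, we make $f-g$ vanish to any given order. By finite
determinacy, one last raising coordinate change transforms $g$ into $f$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.3}:}
Let $\Psi:Ml(f)\to Ml(g)$ be a BL-isomorphism. By lemma \ref{t7.1} it
respects the spaces $F^\beta$ of the principal parts $f_0$ and $g_0$.
So it is a BL-isomorphism $Ml(f_0)\to Ml(g_0)$. Theorem \ref{t5.4} gives a
graded map $\varphi$ with $f_0=g_0\circ\varphi$ and $\Psi=\pm\varphi_*$ on
$Ml(f_0)$. Then $f$ and $g\circ\varphi$ have the same principal part and the
same Brieskorn lattice. Lemma \ref{t7.2} finishes the proof. \hfill$\Box$

\bigskip
{\bf Proof of corollary \ref{t1.5}:}
(a) The first statement is theorem \ref{t1.3} with $p=0$. The group is given
by theorem \ref{t4.4} with $M=M'=\Z$ and by lemma \ref{t2.5} (c).

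(b) By coprimality, the exponent of $z_i$ in a monomial of weight 1 is
divisible by $a_i$. So any principal part with these weights is
$p(x)+\sum_ic_iz_i^{a_i}$, where $p$ has an isolated singularity and all
$c_i\neq 0$. Rescale the $z_i$ and apply theorem \ref{t1.3}. \hfill$\Box$

\end{document}
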